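\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{Optimal bounds on contact interactions in D-brane models\\ with arbitrary angles and fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dimension-six operator induced at disk level between two fermions that stretch from a stack of D3 branes to two other flat branes. Orientations and magnetic fluxes are arbitrary, and the two twists need not commute. We prove that the four-twist correlator is logarithmically convex. At large volume, the amplitude therefore lies between two Veneziano amplitudes with shifted intercepts, and the coefficient $c$ of the operator lies between two values of the digamma function $\Psi$. For supersymmetric intersections and equal chiralities we find $c\ge\Psi(1)-\Psi(1-\kappa)\ge\pi^2\kappa/6$, where $\kappa\geq0$ is the overlap of the two matrices of intersection angles. The first inequality is optimal for every $\kappa$. It shows that the operator has the sign of a heavy vector exchange and cannot be tuned away by rotating the branes of a chiral model. For two sets of D7 branes at relative angle $\varphi$ we obtain the exact value $c=(4-\pi\sin\varphi)\ln2$.
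\end{abstract}

\section{Introduction}

On a flat D-brane, the left- and right-moving fields of an open string are related by a constant orthogonal matrix, which encodes the orientation of the brane and its magnetic flux. When the two ends of the string lie on different branes, the mismatch of these matrices twists the world-sheet fields. The Ramond ground state is then a massless fermion localized at the intersection. This is the origin of chiral matter in most D-brane constructions of the Standard Model.

Below the string scale $M_s=\alpha'^{-1/2}$, heavy string states generate contact interactions among these fermions. Antoniadis, Benakli and Laugier \cite{ABL} showed that the leading ones have dimension six, and so dominate the dimension-eight operators of ref.~\cite{CPP}. They evaluated the coefficients numerically for D3 branes with parallel or orthogonal D7 branes, and deduced $M_s\gtrsim2$--$3$ TeV. The amplitudes were later extended to branes rotated in three fixed planes \cite{AB,CP,AO,KW,LST}, and the contact terms were studied in specific models \cite{ALS,Chemtob}. Two difficulties remain.
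\begin{enumerate}
\item These computations assume that the twists at the two intersections commute. Generic rotations and oblique fluxes lead instead to non-abelian twist fields \cite{Bertolini,FP}, to which the hypergeometric formulae do not apply.
\item Even for commuting twists, the coefficient is an integral that has been evaluated case by case, usually after subtracting Kaluza--Klein (KK) towers. Its sign is not fixed by dispersion relations, because at dimension six different spins contribute with opposite signs \cite{RR}. A limit on $M_s$ that holds for a whole class of models requires a lower bound on this coefficient.
\end{enumerate}

In this work we derive such a bound for arbitrary twists. Let $c$ be defined by the low-energy replacement of the gauge boson propagator, $1/(-s)\to1/(-s)+c/M_s^2$. We show that at large volume
\be
\Psi(1)-\Psi(\mu)\ \le\ c\ \le\ \Psi(1)-\Psi(m^2),\qquad \Psi=\Gamma'/\Gamma .
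\label{intro}
\ee
Here $\mu$ is an explicit bilinear expression in the two twists, and $mM_s$ is the lowest mass exchanged in the crossed channel. Supersymmetry is not required. When it is present, the lower bound fixes the sign of $c$ and is the best possible one in terms of $\mu$. We are not aware of an earlier inequality of this kind, even for commuting twists.

The derivation does not need the correlator in closed form. We prove that its logarithm is convex, by combining the stress tensor method \cite{DFMS} with a reflection symmetry of the world-sheet. Reflection positivity has been applied to twist operators before, for R\'enyi entropies \cite{Casini}, but it is not sufficient here. The bosonic sector also requires a matrix version of Suita's inequality for the Bergman kernel \cite{Suita}, whose scalar versions were established by B\l ocki \cite{Blocki} and by Guan and Zhou \cite{GZ}. We prove directly the version that we need.

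Section 2 describes the brane configurations. Section 3 sets up the amplitude and proves the convexity. In section 4 we bound the contact term, show that the bound is optimal, and solve exactly the case of two sets of D7 branes at any angle. The results are collected in section 5, which can be read independently of sections 3 and 4. Section 6 discusses limits on the string scale. The Appendix contains the integral inequality used in section 3.

\section{The D-brane model}

We consider a stack $a$ of $N$ D3 branes at a point of a flat six-torus, carrying a $U(N)$ gauge group. Two further stacks $b$ and $b'$ fill space-time and pass through this point. They may be branes or anti-branes of any dimension, with any orientation and any constant flux. Orbifold projections that keep the external states do not change the disk amplitudes below. Until section 4.4 all radii are taken to be infinite, which is the limit used for the bounds of ref.~\cite{ABL}.

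On each brane the internal coordinates obey $\partial X=R\,\bar\partial X$ with $R\in O(6)$, and $R_a=-1$. After the doubling trick, $\partial X$ is a six-component holomorphic field. Its monodromy around the vertex operator of an $ab$ string is $U=R_a^{-1}R_b\in SO(6)$. In the Ramond sector, the world-sheet fermions $\psi$ have monodromy $-U$. We write
\be
U=e^{2\pi i\Theta},\qquad \Theta=A+\tfrac12,\qquad A=A^\dagger=-A^T ,
\ee
where $A$ has eigenvalues $\pm a_1,\pm a_2,\pm a_3$ with $|a_j|\le\frac12$. Note that $\Theta^T=1-\Theta$.

The internal part $\Sigma$ of the fermion vertex operator is the product of a bosonic twist field and a spin field. It is characterized by
\be
\partial X(z)\,\Sigma(0)\sim z^{\Theta-1}\times\text{regular},\qquad
\psi(z)\,\Sigma(0)\sim z^{A}\times\text{regular}.
\label{ope}
\ee
The two factors have conformal weights
\be
h_B=\tfrac14\tr\Theta(1-\Theta),\qquad h_F=\tfrac14\tr A^2,\qquad h_B+h_F=\tfrac38 .
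\ee
The conjugate field $\bar\Sigma$ has $A\to-A$. If $U$ has the eigenvalue one, there are several Ramond ground states, and $A$ specifies which one is meant. The $ab'$ strings are described in the same way by $\Sigma'$, $U'$ and $A'$. No relation between $A$ and $A'$ is assumed.

When the three stacks preserve a common supersymmetry, $U$ and $U'$ belong to the same $SU(3)$ subgroup \cite{BDL}. For the left-handed fermion of a chiral multiplet, a complex basis then gives
\be
A=\big(\rho-\tfrac12\big)\oplus\big(\tfrac12-\rho^T\big),\qquad \rho=\rho^\dagger\ge0,\qquad \tr\rho=1 .
\label{rho}
\ee
The eigenvalues of the $3\times3$ matrix $\rho$ are the three intersection angles in units of $\pi$. A right-handed fermion has the opposite sign of $A$. Two examples will be useful:
\begin{itemize}
\item A D7 brane along the complex hyperplane with unit normal $n\in\mathbb C^3$ has $\rho=\frac12(1-nn^\dagger)$.
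\item A chiral intersection, with three non-zero angles, has $\rho>0$.
\end{itemize}

\section{Four-fermion scattering amplitudes}

\subsection{The ordered amplitude}

Let $f$ and $f'$ be the fermions of the $ab$ and $ab'$ sectors, both taken in the fundamental representation of $U(N)$. For different flavors, only the ordering $f\bar ff'\bar f'$ contributes. The internal correlator is
\be
\langle\Sigma(x_1)\bar\Sigma(x_2)\Sigma'(x_3)\bar\Sigma'(x_4)\rangle=(x_{12}x_{34})^{-3/4}\,G(x),\qquad x=\frac{x_{12}x_{34}}{x_{13}x_{24}} .
\label{corr}
\ee
It factorizes into bosonic and fermionic parts, $G=G_BG_F$, each normalized to one at $x=0$.

We place the vertices at $0,x,1,\infty$. The superghosts give $[x(1-x)]^{-1/4}$, and the plane waves give $x^{-\alpha's}(1-x)^{-\alpha't}$. The four-dimensional spin fields give $1$ if $f$ and $f'$ have equal chiralities, and $(1-x)^{-1/2}$ otherwise. The amplitude is thus $\mathcal A=g_{YM}^2\,\alpha'\,\mathcal K\,\cB$, with
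\be
\cB(s,t)=\int_0^1dx\;x^{-1-\alpha's}(1-x)^{-\nu-\alpha't}\,G(x),\qquad
\nu=\begin{cases}\frac14&\text{equal chiralities,}\\[2pt] \frac34&\text{opposite chiralities.}\end{cases}
\label{amp}
\ee
The spinor and Chan--Paton factor $\mathcal K$ is fixed by requiring that $g_{YM}^2\mathcal K/(-s)$ be the exchange of the $U(N)$ gauge bosons.

The behavior of $G$ at the two ends of the interval follows from operator products. The only operator of weight one in $\Sigma\times\bar\Sigma$ is the current $\psi^TA\psi$, since the bosonic pair couples only to even powers of $\partial X$. Hence
\be
G_B=1+O(x^2),\qquad G_F=1+\lambda x+O(x^2),\qquad \lambda=\tfrac12\tr AA' .
\label{slope}
\ee
The factor $\frac12$ is fixed by the commuting case, where bosonization gives $G_F=(1-x)^{-\sum_ja_ja_j'}$.

In the crossed channel, the correlator is the squared norm of the $b'b$ state created by $\bar\Sigma'$ and $\Sigma$. Therefore
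\be
G(x)=x^{3/4}\int d\varrho(h)\,(1-x)^{h-3/4},\qquad d\varrho\ge0 ,
\label{spectral}
\ee
where $h$ is the conformal weight of the intermediate state. The same argument applies to $G_B$ and $G_F$ separately, so both are strictly positive for $0<x<1$.

The rest of this section shows that
\be
\frac{d^2\ln G_F}{d\ell^2}\ge0,\qquad \frac{d^2\ln G_B}{d\ell^2}\ge0,\qquad \ell\equiv-\ln(1-x).
\label{convex}
\ee
This is stronger than what eq.~(\ref{spectral}) gives, which is only the convexity of $\ln G-\frac34\ln x$.

\subsection{A reflection-symmetric frame}

Choose $(x_1,x_2,x_3,x_4)=(0,\infty,-1/r,-r)$ with $0<r<1$, so that $1-x=r^2$. The doubled fields have one cut along the positive real axis and another along $[-1/r,-r]$. The reflection $z\to z^*=1/\bar z$ exchanges each twist field with its conjugate. It maps each side of each cut to itself.

Let $\cO$ be the pair of twist fields at $x_3$ and $x_4$. For mode operators $P$ and $Q$ in radial quantization, write
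\be
\lla P\,;Q\rra=\frac{\langle\Sigma|P\,\cO\,Q|\Sigma\rangle}{\langle\Sigma|\cO|\Sigma\rangle}.
\ee
We use this notation in the bosonic and fermionic theories separately.

Now move the first two points to $x_1=\xi$ and $x_2=1/\xi'$. Conformal invariance gives
\be
\lla e^{\xi'L_1};e^{\xi L_{-1}}\rra\propto(1-\xi\xi')^{-2h_{B,F}}\,G_{B,F},\qquad
\ell=\ln\frac{1+r\xi}{r+\xi}+\ln\frac{1+r\xi'}{r+\xi'} .
\ee
The variable $\ell$ is a function of $\xi$ plus a function of $\xi'$. Applying $\partial_\xi\partial_{\xi'}$ to the logarithm at $\xi=\xi'=0$, we therefore find
\be
\Big(\frac1r-r\Big)^2\,\frac{d^2\ln G_{B,F}}{d\ell^2}=\lla L_1;L_{-1}\rra-\lla L_1;1\rra\lla1;L_{-1}\rra-2h_{B,F}.
\label{master}
\ee
The generators $L_{\pm1}$ are bilinear in the free fields, so the right-hand side can be evaluated by Wick's theorem. The subtracted product removes the self-contractions of $L_1$ and of $L_{-1}$.

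\subsection{The world-sheet fermions}

Define the lowest modes $d$ and $\bar d$ by
\be
\psi(z)|\Sigma\rangle=z^A\big(d+O(z)\big)|\Sigma\rangle,\qquad
\langle\Sigma|\psi(z)=\langle\Sigma|\,z^{A-1}\big(\bar d+O(1/z)\big).
\ee
They satisfy $\{\bar d^J,d^I\}=\delta^{IJ}$. The stress tensor $-\frac12\psi^T\partial\psi$ gives
\be
L_{-1}|\Sigma\rangle=-\tfrac12\,d^TAd\,|\Sigma\rangle,\qquad \langle\Sigma|L_1=-\tfrac12\langle\Sigma|\,\bar d^TA\bar d .
\ee
With $M_{IJ}=\lla\bar d^J;d^I\rra$, eq.~(\ref{master}) becomes
\be
\Big(\frac1r-r\Big)^2\,\frac{d^2\ln G_F}{d\ell^2}=\tfrac12\tr\big(AM^TAM-A^2\big).
\label{curvF}
\ee

To constrain $M$, consider the matrix $Y_{IJ}(z)=\lla\bar d^J;\psi^I(z)\rra$, continued analytically to the cut plane. It solves the Riemann--Hilbert problem of the twist fields, as in ref.~\cite{SMJ}. Near the origin and at infinity,
\be
Y=z^A\big(M+O(z)\big),\qquad Y=z^A\big(1+O(1/z)\big),
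\ee
respectively. Near $x_3$ and $x_4$ it equals $(z-x_3)^{A'}$ and $(z-x_4)^{-A'}$ times a holomorphic matrix. We form two bilinears.
\begin{itemize}
\item The product $Y(z)^TY(z)$ has no cuts, because the monodromies are orthogonal. The singular factors cancel at all four points, because $A^T=-A$ and $A'^T=-A'$. It is therefore constant. Comparing $z=0$ with $z=\infty$ gives $M^TM=1$, and shows that $Y$ is invertible.
\item The product $Y(z^*)^\dagger Y(z)$ is holomorphic in $z$. It has no cuts, because $z$ and $z^*$ cross a cut together and the monodromies are unitary. The singular factors cancel again, since mirror points carry opposite exponents. It is therefore constant, and its value at $z=0$ is $M$. On the unit circle it equals $Y^\dagger Y$, so $M$ is Hermitian and positive definite.
\end{itemize}
Setting $Z=M^{-1/2}AM^{1/2}$ and using the Cauchy--Schwarz inequality, we obtain
\be
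\tr AM^TAM=\tr Z^\dagger Z\ \ge\ |\tr Z^2|=\tr A^2 .
\ee
By eq.~(\ref{curvF}), this proves the first inequality in (\ref{convex}).

\subsection{The world-sheet bosons}

Let $j\propto i\partial X$ be normalized by $j^I(z)j^J(w)\sim\delta^{IJ}/(z-w)^2$. Directions in which $\Theta$ equals $0$ or $1$ are untwisted at the origin and at infinity, and do not enter $L_{\pm1}$ below. In the remaining directions define
\be
j(z)|\Sigma\rangle=z^{\Theta-1}\big(\alpha+O(z)\big)|\Sigma\rangle,\qquad
\langle\Sigma|j(z)=\langle\Sigma|\,z^{\Theta-2}\big(\bar\alpha+O(1/z)\big).
\ee
Then $[\bar\alpha^J,\alpha^I]=\Theta_{IJ}$, and the stress tensor $\frac12j^Tj$ gives
\be
L_{-1}|\Sigma\rangle=\tfrac12\alpha^T\alpha|\Sigma\rangle,\qquad
\langle\Sigma|L_1=\tfrac12\langle\Sigma|\bar\alpha^T\bar\alpha .
\ee
With $B_{IJ}=\lla\bar\alpha^J;\alpha^I\rra$, eq.~(\ref{master}) becomes
\be
\Big(\frac1r-r\Big)^2\,\frac{d^2\ln G_B}{d\ell^2}=\tfrac12\tr\big(B^TB-\Theta(1-\Theta)\big).
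\label{curvB}
\ee

We first express $B$ as an energy. For a constant vector $v$ in the twisted directions, let $\omega(z)=\sum_Jv_J\lla\bar\alpha^J;j(z)\rra$. In those directions it behaves near the origin and at infinity as
\be
\omega=z^{\Theta-1}\big(Bv+O(z)\big),\qquad \omega=z^{\Theta-1}\big(\Theta v+O(1/z)\big),
\ee
respectively. Its other components are regular at these two points, and $\omega$ is square integrable near $x_3$ and $x_4$. Both $a$ segments of the boundary are mapped to the same point of the target space, so
\be
\oint\omega\,dz=0\qquad\text{around the cut }[-1/r,-r].
\label{period}
\ee
It follows that $\omega$ has a single-valued primitive $\mathcal X(z)$ on the cut plane. Across each cut, $\mathcal X$ is multiplied by the monodromy matrix and shifted by a constant.

Consider, on the unit disk,
\be
u(z)=\mathcal X(z^*)-\mathcal X(z).
\ee
The constant shifts cancel in this difference, so the jumps of $u$ are purely unitary. Moreover $\partial_zu=-\omega$, $u$ vanishes on $|z|=1$, it is bounded near $-r$, and near the origin
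\be
u=\bar z^{-\Theta}v+\text{bounded terms}.
\label{using}
\ee
Since $|\omega|^2=-\partial_z(\omega^\dagger u)$ and $\omega^\dagger u$ is single valued, Stokes' theorem leaves only a small circle around the origin. With $d^2z$ the area element, the result is
\be
\frac1\pi\int_{|z|<1}d^2z\,|\omega|^2=(Bv)^\dagger v .
\label{energy}
\ee
The left-hand side is real for all $v$, so $B$ is Hermitian.

Let $\theta$ be the largest eigenvalue of $\Theta$ along which $v$ has a component, and call this component $v_\theta$. We prove in the Appendix that the energy (\ref{energy}) obeys
\be
v^\dagger Bv\ \ge\ \theta\,|v_\theta|^2 .
\label{suita}
\ee
This is the Suita-type inequality announced in the Introduction. It is weaker than the matrix inequality $B\ge\Theta$, but it is sufficient, as we now show.

Choose orthonormal eigenvectors $e_1,\dots,e_n$ of $\Theta$ in the twisted directions, with $\theta_1\le\dots\le\theta_n$ and $\bar e_i=e_{i'}$, where $i'=n+1-i$. Then $\theta_{i'}=1-\theta_i$. By (\ref{suita}), $B$ is positive definite. It thus has a decomposition $B=LDL^\dagger$, with $D$ diagonal and $L$ lower triangular with unit diagonal. The vector $v=(L^\dagger)^{-1}e_i$ equals $e_i$ plus a combination of the $e_k$ with $k<i$. Inserting it in (\ref{suita}) gives
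\be
D_i\ge\theta_i .
\ee
In this basis the transposition of eq.~(\ref{curvB}) acts as $(L^T)_{ik}=L_{k'i'}$. Hence $L^T$ and $L^TL$ are also lower triangular with unit diagonal. In terms of the Hilbert--Schmidt norm, and keeping only the diagonal entries, we find
\be
\tr B^TB=\big\|(D^T)^{1/2}L^TL\,D^{1/2}\big\|^2\ \ge\ \sum_iD_{i'}D_i\ \ge\ \sum_i\theta_i(1-\theta_i).
\ee
By eq.~(\ref{curvB}), this proves the second inequality in (\ref{convex}).

\section{Effective four-fermion contact interactions}

Removing the gauge boson pole from eq.~(\ref{amp}) and taking $s,t\to0$ gives
\be
c=\int_0^1\frac{dx}{x}\Big[(1-x)^{-\nu}G(x)-1\Big].
\label{cdef}
\ee
Nothing else is subtracted, so $c$ is the full tree-level coefficient of the operator.

\subsection{Arbitrary branes: the infinite volume case}

The function $\ln G$ vanishes at $\ell=0$ and is convex, so $\ell^{-1}\ln G$ is non-decreasing. By eq.~(\ref{slope}), this ratio starts at $\lambda$. By eq.~(\ref{spectral}), it tends to $\frac34-h_0$, where $h_0$ is the bottom of the support of $d\varrho$. Therefore, for all $0<x<1$,
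\be
(1-x)^{\mu-1}\ \le\ (1-x)^{-\nu}G(x)\ \le\ (1-x)^{m^2-1},
\label{sandwich}
\ee
where
\be
\mu=1-\nu-\tfrac12\tr AA',\qquad m^2=h_0+\tfrac14-\nu .
\label{mu}
\ee
The first singularity of the amplitude in $t$ lies at $\alpha't=m^2$, and eq.~(\ref{sandwich}) implies $m^2\le\mu$.

Integrating (\ref{sandwich}), we obtain for $s<0$ and $\alpha't<m^2$
\be
\frac{\Gamma(-\alpha's)\,\Gamma(\mu-\alpha't)}{\Gamma(\mu-\alpha's-\alpha't)}\ \le\ \cB(s,t)\ \le\
\frac{\Gamma(-\alpha's)\,\Gamma(m^2-\alpha't)}{\Gamma(m^2-\alpha's-\alpha't)} .
\label{veneziano}
\ee
Similarly, the identity $\int_0^1\frac{dx}x[(1-x)^{\mu-1}-1]=\Psi(1)-\Psi(\mu)$ gives
\be
\Psi(1)-\Psi(\mu)\ \le\ c\ \le\ \Psi(1)-\Psi(m^2).
\label{main}
\ee
The upper bound requires $m^2>0$. The lower bound holds whenever $\mu>0$. If a massless or tachyonic exchange in the $t$ channel makes (\ref{cdef}) diverge, the useful statement is (\ref{veneziano}).

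The upper bound remains valid when $h_0$ is replaced by any smaller number for which $m^2>0$. Let $e^{\pm2\pi i\delta_j}$, with $0\le\delta_j\le\frac12$, be the eigenvalues of $U^{-1}U'$. The Neveu--Schwarz ground state of the $b'b$ strings has weight $\frac12\sum_j\delta_j$, so that
\be
h_0\ge\tfrac12(\delta_1+\delta_2+\delta_3).
\label{h0}
\ee
Both sides of (\ref{main}) can thus be evaluated from the brane data by linear algebra.

\subsection{Supersymmetric intersections}

Inserting eq.~(\ref{rho}) into (\ref{mu}), we find
\be
\mu=\begin{cases}1-\kappa&\text{equal chiralities,}\\ \kappa&\text{opposite chiralities,}\end{cases}
\qquad \kappa=\tr\rho\rho' .
\ee
Since $\rho$ and $\rho'$ are non-negative with unit trace, $0\le\kappa\le1$. Hence $\mu\le1$, and $c$ is never negative. For equal chiralities,
\be
c\ \ge\ \Psi(1)-\Psi(1-\kappa)=\sum_{k\ge1}\zeta(k+1)\,\kappa^k\ \ge\ \frac{\pi^2}{6}\,\kappa .
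\label{susy}
\ee
Order the angles at the two intersections as $\rho_1\ge\rho_2\ge\rho_3$ and $\rho'_1\ge\rho'_2\ge\rho'_3$. The rearrangement inequality for traces of Hermitian matrices gives
\be
\kappa\ \ge\ \rho_1\rho_3'+\rho_2\rho_2'+\rho_3\rho_1'\ \ge\ \rho_3 .
\label{rearr}
\ee
If one of the two intersections is chiral, $c$ is therefore bounded away from zero, whatever the angles and the orientation of the other one.

The first inequality in (\ref{susy}) cannot be improved at any $0\le\kappa<1$. For diagonal $\rho$ and $\rho'$, the three bosonized fermion charges are conserved. Put $\Delta_j=|\rho_{jj}-\rho'_{jj}|$. In the $j$-th plane, a $t$-channel state then has fermionic weight at least $\frac12\Delta_j^2$ and bosonic weight at least $\frac12\Delta_j(1-\Delta_j)$. Thus $m^2\ge\frac12\sum_j\Delta_j$. Now take
\be
\rho=\mathrm{diag}(1-2\epsilon,\epsilon,\epsilon),\qquad
\rho'=\mathrm{diag}\Big(\kappa_0,\frac{1-\kappa_0}2,\frac{1-\kappa_0}2\Big).
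\ee
As $\epsilon\to0$, one has $\kappa\to\kappa_0$ and $\frac12\sum_j\Delta_j\to1-\kappa_0$. The two sides of (\ref{main}) then converge to the same value, $\Psi(1)-\Psi(1-\kappa_0)$.

\subsection{Two sets of D7 branes at an arbitrary angle}

Let $b$ and $b'$ be D7 branes with normals $n$ and $n'$, and put $|n^\dagger n'|=\cos\varphi$ with $0\le\varphi\le\pi/2$. We take equal chiralities, so that $\kappa=\frac14(1+\cos^2\varphi)$. The endpoints $\varphi=0$ and $\varphi=\pi/2$ are the two configurations of ref.~\cite{ABL}. In between the twists do not commute, but they are reflections, and the correlator can be found with the elliptic methods of ref.~\cite{Zam}. We use
\be
F={}_2F_1(\tfrac12,\tfrac12;1;x),\qquad q=e^{-\pi F(1-x)/F(x)},\qquad \frac{dq}q=\frac{dx}{x(1-x)F^2},
\ee
with $q\simeq x/16$ at small $x$. The Jacobi functions $\vartheta_i(\varphi)$ have nome $q$, with $\vartheta_3(\varphi)=\sum_kq^{k^2}e^{2ik\varphi}$.

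For the bosons, the result at $\varphi=0$ is $G_B=(1-x)^{-1/2}F^{-2}$ \cite{ABL}. The coordinate $\int dz\,[z(z-x)(z-1)]^{-1/2}$ maps the sphere to a cylinder whose two ends are folded \cite{Zam,MSZ}. Each fold glues the oscillators of opposite frequency with the matrix $U$ or $U'$, and defines a Gaussian state. The overlap of the two states is $\prod_{k\ge1}\det(1-q^{2k}U'U)^{-1/2}$, while the Weyl factor does not depend on $\varphi$. The eigenvalues of $U'U$ are $1$ and $e^{\pm2i\varphi}$, each occurring twice. Hence
\be
G_B=\frac{(1-x)^{-1/2}}{F^2}\prod_{k\ge1}\frac{(1-q^{2k})^2}{|1-q^{2k}e^{2i\varphi}|^2}
=\frac{(1-x)^{-1/2}}{F^2}\,\frac{\sin\varphi\;\vartheta_1'(0)}{\vartheta_1(\varphi)} .
\ee

For the fermions, only the two complex components in the span of $n$ and $n'$ are twisted. They form a $U(1)\times SU(2)_1$ theory, whose $U(1)$ part contributes $(1-x)^{-1/8}$. The $SU(2)$ twists are rotations by $\pi$ about two axes that make an angle $2\varphi$. Both reverse the current $J^3$ orthogonal to these axes, so they are $\mathbb Z_2$ twist fields of the boson associated with $J^3$.

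An intermediate sector of charge $J^3_0=k\in\mathbb Z$ contributes the block $(16q)^{k^2}(1-x)^{-1/8}/\vartheta_3(0)$ \cite{Zam}, multiplied by a coefficient even in $k$ and by the phase $e^{2ik\varphi}$. At $\varphi=0$ the sum must equal the abelian result $(1-x)^{-1/8}$, which fixes the coefficients to be $16^{-k^2}$. We obtain
\be
G_F=(1-x)^{-1/4}\,\frac{\vartheta_3(\varphi)}{\vartheta_3(0)} .
\ee
Up to elementary factors, this is the known tau function of Picard's solution of Painlev\'e VI \cite{GIL}.

Combining the two factors gives $(1-x)^{-1/4}G=\Phi/[(1-x)F^2]$, where
\be
\Phi=\sin\varphi\,\frac{\vartheta_1'(0)\,\vartheta_3(\varphi)}{\vartheta_3(0)\,\vartheta_1(\varphi)}
=1-4\sin\varphi\sum_{k=1,3,5,\dots}\frac{q^k\sin k\varphi}{1+q^k}.
\ee
The last equality is the Fourier series of the Jacobi function $\mathrm{ds}$ \cite[\S22.11]{DLMF}. Changing variables from $x$ to $q$ in eq.~(\ref{cdef}), we find
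\be
c=\ln16+\int_0^1\frac{dq}q\,(\Phi-1)
=\ln16-4\sin\varphi\,\lim_{q\to1}\sum_{k\ \rm odd}\frac{\sin k\varphi}{k}\,\ln(1+q^k).
\ee
The series converges uniformly in $q\in[0,1]$ by Abel's test. Moreover $\sum_{k\,\rm odd}\sin(k\varphi)/k=\pi/4$ for $0<\varphi<\pi$. Therefore
\be
c=(4-\pi\sin\varphi)\ln2 .
\label{exact}
\ee
As a check, at $\varphi=\pi/2$ eqs.~(\ref{main}) and (\ref{h0}) give $0.508<c<1.387$, and the exact value is $0.595$.

It is instructive to compare eq.~(\ref{exact}) with ref.~\cite{ABL} at $\varphi=0$. There the contact term is divided into three parts. In our sign convention they are $-0.59$ from the 33 oscillators, $-0.20$ from the 77 oscillators, and the KK continuum of the D7 branes,
\be
\int_0^1\frac{dx}{1-x}\,\frac{\pi^2}{\ln^2[16/(1-x)]}=\frac{\pi^2}{\ln16}\simeq3.56 .
\ee
For equal chiralities, a Fierz identity shows that all three multiply the same operator. Their sum is $2.77$, in agreement with $\ln16$. The bounds of ref.~\cite{ABL} for different flavors retain the first part, on the assumption that the others are suppressed. In the disk amplitude itself they are not suppressed, and they reverse the sign.

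At $\varphi=\pi/2$ our integrand is $(1-x)^{-1/4}G=(1-x)^{-1/2}/F$. The factor $(1-x)^{-1/2}$ is absent from the corresponding expression in ref.~\cite{ABL}. It is required by the $77'$ vector with $\alpha'M^2=\frac12$.

\subsection{Finite radii and other gauge branes}

At finite volume, the pair $\Sigma\bar\Sigma$ also creates $aa$ strings with winding or KK momentum. The function $G$ is then multiplied by a lattice sum, to which the zero mode contributes one. The lower bounds in (\ref{veneziano}) and (\ref{main}) survive whenever the other terms are non-negative. This happens in the following two cases, in which we assume that there is no flux, Wilson line or $B$-field.
\begin{itemize}
\item The gauge branes are D3 branes. Each term is then $e^{-S}$, where $S$ is the real action of a classical world-sheet. The lower bounds hold for all values of the radii.
\item The gauge branes extend in the internal space, as for intersecting D6 branes, and winding modes are neglected. Section 3 used only the monodromies and the condition (\ref{period}), so $G$ is still the contribution of the sector with zero momentum. World-sheets stretched along the gauge brane give a real Gaussian lattice sum. Its Poisson resummation is a sum over KK momenta $p$, with positive weights and phases $e^{ip\cdot(y-y')}$, where $y$ and $y'$ are the positions of the intersections. The lower bounds hold when $y=y'$.
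\end{itemize}
If the lattice sum contains non-trivial phases, we make no claim about the full coefficient.

\section{Summary of the effective field theory results}

Two fermions $f\ne f'$ charged under the gauge group of the D3 branes interact through
\be
\mathcal L_{\rm eff}=-\,c\,\frac{g_{YM}^2}{M_s^2}\sum_A(\bar f\gamma^\mu T^Af)(\bar f'\gamma_\mu T^Af'),
\label{leff}
\ee
where $T^A$ are the generators of $U(N)$. A heavy copy of the gauge boson would give $c>0$. At disk level and large volume we have found the following.

\begin{itemize}
\item {\it Arbitrary flat branes.} The coefficient obeys $\Psi(1)-\Psi(\mu)\le c\le\Psi(1)-\Psi(m^2)$, with $\mu$ and $m^2$ given in eq.~(\ref{mu}). The full amplitude obeys eq.~(\ref{veneziano}). Neither supersymmetry nor commutativity of the twists is needed.

\item {\it Supersymmetric intersections.} The coefficient is non-negative. For equal chiralities $c\ge\Psi(1)-\Psi(1-\kappa)$, with $\kappa=\tr\rho\rho'$, and this bound is optimal. For a chiral intersection, $c$ is at least $\pi^2/6$ times the smallest angle in units of $\pi$.

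\item {\it D3 and D7 branes.} For equal chiralities and any relative angle, $c=(4-\pi\sin\varphi)\ln2$.
\end{itemize}
Some values for equal chiralities are listed in table 1. Its last line covers every supersymmetric choice of the second brane.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
configuration & $\kappa$ & lower bound on $c$ & exact $c$\\ \hline
parallel D7 branes & $1/2$ & $2\ln2\simeq1.39$ & $4\ln2\simeq2.77$\\
orthogonal D7 branes & $1/4$ & $3\ln2-\frac\pi2\simeq0.51$ & $(4-\pi)\ln2\simeq0.595$\\
$\rho=\frac13\mathbf 1$, any $\rho'$ & $1/3$ & $\frac32\ln3-\frac{\pi}{2\sqrt3}\simeq0.74$ & ---
\end{tabular}
\caption{Lower bounds and exact values of the contact coefficient.}
\end{table}

\section{Experimental bounds from contact terms}

A limit on the operator (\ref{leff}) can now be turned into a limit on $M_s$ without knowing the relative orientation of the branes. As in ref.~\cite{ABL}, consider muon decay. Let the electron and muon doublets be strings of equal chirality that end on the D3 branes carrying the weak interactions. In the decay amplitude, the contact term replaces $1/M_W^2$ by $1/M_W^2+c/M_s^2$. Its direct contribution to the Fermi constant is thus
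\be
\frac{\delta G_F}{G_F}=c\,\frac{M_W^2}{M_s^2}.
\ee
For supersymmetric intersections this shift cannot be negative. The relevant experimental limit is therefore the one for the sign opposite to that used in ref.~\cite{ABL}.

Suppose that the data restrict this contribution to be smaller than $\varepsilon$. Then eq.~(\ref{susy}) gives
\be
M_s\ \ge\ M_W\left[\frac{\Psi(1)-\Psi(1-\kappa)}{\varepsilon}\right]^{1/2}.
\label{Ms}
\ee
By eq.~(\ref{rearr}), one may replace $\kappa$ by a function of the angles at the two intersections alone. In the cases of section 4.4 the same limit holds at finite radii, provided there is no massless exchange in the crossed channel.

To fix ideas, take the reference value $\varepsilon=10^{-3}$. An electron doublet with three equal angles then requires $M_s\gtrsim2.1$ TeV, for any supersymmetric embedding of the muon doublet. For D7 branes, eq.~(\ref{exact}) gives limits that range from $1.9$ TeV in the orthogonal case to $4.2$ TeV in the parallel one. All these numbers scale as $\varepsilon^{-1/2}$.

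We have not performed an electroweak fit. Such a fit would also involve operators containing the Higgs field and the exchange of massive $U(1)$ bosons. For this value of $\varepsilon$, the limits are also weaker than the direct exclusion of string resonances below $7.9$ TeV in dijet events \cite{CMS}, which probes the color branes. The gain in eq.~(\ref{Ms}) is its generality: any future limit on the lepton operator applies at once to all orientations and fluxes with a given $\kappa$.

\appendix
\section{An inequality for twisted functions on the disk}

We prove eq.~(\ref{suita}). Write $z=e^{-y+i\beta}$ with $y>0$. Let $\langle\cdots\rangle$ denote the average over $\beta$, and put $u_1\cdot u_2=\mathrm{Re}\,u_1^\dagger u_2$. These products are single valued, because the jumps are unitary. Define
\be
W=\partial_yu+i\partial_\beta u=2z\,\omega .
\ee
Eq.~(\ref{energy}) then reads $v^\dagger Bv=\frac12\int_0^\infty dy\,\langle|W|^2\rangle$.

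We use three functions of $y$, which depend on the eigenvalue $\theta\in(0,1)$ appearing in (\ref{suita}):
\be
k=\theta\coth\theta y,\qquad p=k-\theta,\qquad \eta=\frac{2\theta y-1+e^{-2\theta y}}{4\sinh^2\theta y}.
\ee
They satisfy
\be
p'=-p\,(k+\theta),\qquad \eta'=p-2k\eta,\qquad 0<\eta\le\tfrac12 .
\label{odes}
\ee
The last property follows from $0<w-1+e^{-w}\le w^2/2$ and $\sinh w\ge w$ for $w>0$. The weight $\eta$ is chosen so that the estimate is saturated when the second pair of twist fields is absent. The use of weights determined by such differential equations follows refs.~\cite{Blocki,GZ}.

Introduce
\be
N=\partial_yu-k\,u,\qquad V=W-p\,u,\qquad K=\big\langle u\cdot(-i\partial_\beta-\theta)u\big\rangle .
\ee
Note that $(-i\partial_\beta-\theta)u=N-V$. On each circle, $-i\partial_\beta$ is symmetric on functions with unitary jumps. Therefore
\be
K=\langle u\cdot(N-V)\rangle,\qquad K'=2\big\langle(N+ku)\cdot(N-V)\big\rangle .
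\ee
The function $K$ is continuous across the circle $|z|=r$. Indeed, $u^\dagger du$ is single valued, and its integral around a small circle centered at $-r$ tends to zero. This is because $u$ is bounded there and its gradient is less singular than $|z+r|^{-1}$.

Now let $E=2\eta K-p\,\langle|u|^2\rangle$. Using eq.~(\ref{odes}),
\begin{align}
E'&=\Big\langle 2(p-2k\eta)\,u\cdot(N-V)+4\eta\,(N+ku)\cdot(N-V)\nonumber\\
&\qquad+p(k+\theta)|u|^2-2p\,u\cdot(N+ku)\Big\rangle\nonumber\\
&=\big\langle4\eta\,N\cdot(N-V)-2p\,u\cdot V-p^2|u|^2\big\rangle .
\end{align}
Adding $\langle|W|^2\rangle=\langle|V+pu|^2\rangle$ gives a sum of squares:
\be
\langle|W|^2\rangle+E'=\big\langle|V-2\eta N|^2+4\eta(1-\eta)|N|^2\big\rangle\ \ge\ 0 .
\label{squares}
\ee

It remains to evaluate $E$ at the two ends. As $y\to0$, we have $u=O(y)$, $K=O(y^2)$ and $p\simeq1/y$, so $E\to0$. As $y\to\infty$, we have $p\simeq2\theta e^{-2\theta y}$ and $\eta\simeq2\theta y\,e^{-2\theta y}$. The bounded terms in eq.~(\ref{using}) are convergent series in non-negative powers of $z$ and $\bar z$, so their $\beta$-derivatives are bounded too. With $v_i$ the components of $v$ along the $e_i$, this gives
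\be
\langle|u|^2\rangle=\sum_i|v_i|^2e^{2\theta_iy}+O(e^{\theta y}),\qquad
K=\sum_i(\theta_i-\theta)|v_i|^2e^{2\theta_iy}+O(e^{\theta y}).
\ee
Only eigenvalues $\theta_i\le\theta$ occur in these sums, and those equal to $\theta$ drop out of $K$. Hence $\eta K\to0$ and $E\to-2\theta|v_\theta|^2$. Integrating eq.~(\ref{squares}), we conclude that
\be
v^\dagger Bv=\frac12\int_0^\infty dy\,\langle|W|^2\rangle\ \ge\ \frac12\big[E(0)-E(\infty)\big]=\theta\,|v_\theta|^2 ,
\ee
which is eq.~(\ref{suita}).

\end{document}
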